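# Gordan's lemma up to symmetry for matrices: effective bounds and the range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Römer proved an equivariant Gordan's lemma for nonnegative symmetric cones of sequences, and Le removed the nonnegativity assumption. We prove it for matrices with any number of rows and arbitrary signs, with an explicit bound on the generators. We show that it fails as soon as the symmetric group acts on two or more indices. For one row we determine the worst-case size of the generators up to a constant factor. For $c\ge2$ rows and entries bounded by a large $\Delta$, this size is $2^{\Delta^{\Theta(c)}}$. We also prove an intersection theorem and matrix versions of the Carathéodory and Minkowski–Weyl theorems.

## 1. Introduction

Let $[n]=\{1,\dots,n\}$ and $\mathrm{Sym}=\bigcup_n\mathrm{Sym}(n)$. If $\mathrm{Sym}$ acts on a set $I$, it acts on the space $\mathbb R^{(I)}$ of finitely supported vectors. A cone or monoid in $\mathbb R^{(I)}$ is *equivariantly finitely generated* (e.f.g.) if it is generated by finitely many orbits of integer vectors. Thus e.f.g. cones are rational by convention. We say that *Gordan's lemma holds in $\mathbb R^{(I)}$* if $C\cap\mathbb Z^{(I)}$ is an e.f.g. monoid for every e.f.g. cone $C$.

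Our main space is $V^c=\mathbb R^{([c]\times\mathbb N)}$. Its elements are matrices $u=(u_1,u_2,\dots)$ with columns $u_i\in\mathbb R^c$, almost all zero, and $\mathrm{Sym}$ permutes the columns. We embed $\mathbb R^{c\times n}$ in $V^c$ by appending zero columns. The *norm* $\|u\|$ is the sum of the absolute values of the entries.

### Previous results

Kahle, Le and Römer [KLR] set up the theory of symmetric cones and monoids. The strongest results I know of are the following.

- Le and Römer [LR1, Theorem 6.1] proved Gordan's lemma for nonnegative cones in $V^1$. For these cones they also proved a Carathéodory theorem and a local Minkowski–Weyl theorem [LR1, Theorems 3.1 and 4.4].
- Le [L, Theorems 6.1 and 3.3] proved Gordan's lemma in all of $V^1$, as conjectured in [LR1], and extended the local Minkowski–Weyl theorem to arbitrary signs. Le, Römer and Vien [LRV] developed the corresponding duality for monoids, again in $V^1$.
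- For several rows, Le and Römer [LR2] proved that the nonnegative elements of an invariant lattice in $V^c$ form an e.f.g. monoid, extending [SS, HS]. For Gordan's lemma, this covers intersections of the nonnegative orthant with invariant rational subspaces.

### New results

Throughout, $A\subset\mathbb Z^{c\times s}$ is a set of matrices with entries in $[-\Delta,\Delta]$. Let $K$ be the number of distinct nonzero columns occurring in $A$. We assume $K\ge1$, and clearly $K\le(2\Delta+1)^c$. For $n\ge s$ put
$$C_n=\operatorname{cone}(\mathrm{Sym}(n)A),\qquad M_n=C_n\cap\mathbb Z^{c\times n}.$$
Then $C=\bigcup_n C_n$ is an arbitrary nonzero e.f.g. cone in $V^c$, and $M=\bigcup_n M_n$ is its monoid of integer points.

**Theorem A.** *Gordan's lemma holds in $V^c$ for every $c$. More precisely, each $M_n$, and hence $M$, is generated by elements of norm at most*
$$(3cs\Delta)^{8cs^2K^2}.$$

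The second assertion implies the first, since integer matrices of bounded norm form finitely many orbits.

Next we determine which index sets are admissible. An *orbit of arity $k\ge0$* is the set of $k$-tuples of distinct positive integers, taken modulo a subgroup of $\mathrm{Sym}(k)$ permuting the positions.

**Theorem B.** *Let $I$ be a finite disjoint union of such orbits. Gordan's lemma holds in $\mathbb R^{(I)}$ if and only if all arities are at most $1$. Otherwise it fails for a nonnegative cone generated by one orbit. In particular, it holds for $I=[c]\times\mathbb N^k$ if and only if $k\le1$.*

Let $N(A)$ be the least $N$ such that $M$ is generated by elements of norm at most $N$. Let $G(c,s,\Delta)$ be the maximum of $N(A)$ for given $c,s,\Delta$.

**Theorem C.**

(a) *If $c=1$ and $\|a\|\le D$ for all $a\in A$, then $N(A)\le(4s-2)D$. For all integers $s\ge5$ and $D\ge s^2+s$, some such $A$ has $N(A)\ge(s-3)(D-3)/2$.*

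(b) *If $c\ge2$, $\Delta\ge(192c)^2$ and $3\le s\le\Delta$, then*
$$2^{\Delta^{c/8}}\le G(c,s,\Delta)\le2^{\Delta^{4c}}.$$

*Both lower bounds come from nonnegative cones.*

Part (a) is a quantitative form of the theorems of [LR1] and [L], optimal up to an absolute constant in the stated range. For comparison, the argument of [LR1] yields a bound of order $s^2D$ for nonnegative cones. Part (b) shows that no polynomial bound survives for two rows. We do not determine the best constant in its exponent.

**Theorem D.** *In $V^c$, the intersection of two e.f.g. cones is an e.f.g. cone, and the intersection of an e.f.g. cone with an e.f.g. monoid is an e.f.g. monoid. In particular, the normalization $\operatorname{cone}(M')\cap\mathbb ZM'$ of an e.f.g. monoid $M'$ is e.f.g.*

The last theorem extends the other two main results of [LR1] to matrices with arbitrary signs. Let $C_n^*\subseteq\mathbb R^{c\times n}$ denote the dual cone of $C_n$.

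**Theorem E.**

(a) *An element of $C$ with $n$ nonzero columns is a nonnegative combination of at most $c(n+Ks^2)$ elements of $\mathrm{Sym}\,A$.*

(b) *There is a finite set $Y\subset\mathbb Z^c$ such that, for every $n\ge s$, the cone $C_n^*$ is generated by the set $F_n$ of its elements with all columns in $Y$. For $n>s|Y|$, the set $F_n$ is obtained, up to the order of columns, by taking elements of $F_{n-1}$ and repeating a column that already occurs at least $s$ times.*

### Method and credit

We write $C$ as a projection of a cone generated by $0/1$ matrices. In the lifted cone, columns can be split freely, and every element can be merged to a bounded number of columns. Membership is therefore certified by boundedly many linear equations, which allows us to decompose integer points.

The lift is modelled on the matching monoid of Draisma, Eggermont, Krone and Leykin [DEKL]. Merging coordinates by double counting, and the induction in Section 5.1, go back to [LR1, Section 6]. Counting columns by type is the idea behind Graver complexity [SS, HS]. Step 1 in Section 3 is the usual Shapley–Folkman argument. Standard facts about polyhedra are taken from [S].

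## 2. Splitting and merging

For a map $\chi:[n]\to[r]$ and a matrix $x$ with $n$ columns, define $\chi_*x$ by
$$(\chi_*x)_j=\sum_{\chi(i)=j}x_i\qquad(j\in[r]).$$
This linear operation respects composition of maps and commutes with left multiplication by matrices. It preserves the norm of nonnegative matrices.

**Lemma 1.** *Let $x\in\mathbb R_{\ge0}^{K\times n}$, and suppose $\chi_*x\in\operatorname{cone}(\Gamma)$ for a finite set $\Gamma\subset\mathbb Z_{\ge0}^{K\times r}$. Then $x$ is a nonnegative combination of matrices $h\in\mathbb Z_{\ge0}^{K\times n}$ with $\chi_*h\in\Gamma$.*

*Proof.* Write $z=\chi_*x=\sum_g\lambda_gg$, keeping only terms with $\lambda_g>0$. For each such $g$, form a random matrix $h^g$ by moving each nonzero entry $g_{kj}$ to a position $(k,i)$ with $\chi(i)=j$. Choose $i$ with probability $x_{ki}/z_{kj}$. Then $\chi_*h^g=g$.

If $j=\chi(i)$ and $z_{kj}>0$, then
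$$\sum_g\lambda_g\,\mathbb E[h^g_{ki}]=\sum_g\lambda_g\,g_{kj}\frac{x_{ki}}{z_{kj}}=x_{ki}.$$
If $z_{kj}=0$, then $x_{ki}$ and all $h^g_{ki}$ vanish. Hence $x=\sum_g\lambda_g\mathbb E[h^g]$. ∎

Let $U$ be any set of $K\times s$ matrices whose columns are zero or standard unit vectors. For $n\ge s$ put $\widehat C_n=\operatorname{cone}(\mathrm{Sym}(n)U)$, and let $\widehat C=\bigcup_n\widehat C_n$. A $K\times n$ matrix belongs to $\mathrm{Sym}(n)U$ exactly when it has the same multiset of nonzero columns as a member of $U$.

**Lemma 2 (splitting).** *Let $n,r\ge s$ and $\chi:[n]\to[r]$. If $x\ge0$ and $\chi_*x\in\widehat C_r$, then $x\in\widehat C_n$.*

*Proof.* Apply Lemma 1 with $\Gamma=\mathrm{Sym}(r)U$. A unit vector is not a sum of two nonzero nonnegative integer vectors. So each resulting $h$ has the same multiset of nonzero columns as $\chi_*h$, and lies in $\mathrm{Sym}(n)U$. ∎

**Lemma 3 (merging).** *Let $r=Ks^2$. For every $x\in\widehat C_n$ there is a map $\chi:[n]\to[r]$ with $\chi_*x\in\widehat C_r$.*

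*Proof.* For $n\le r$ take the inclusion. Let $n>r$. By Carathéodory's theorem, $x$ is a nonnegative combination of at most $Kn$ matrices $g\in\mathrm{Sym}(n)U$. Each has at most $s$ nonzero columns, and
$$Kn\binom s2<\binom n2.$$
So there are $i\ne i'$ such that none of these $g$ has both $g_i\ne0$ and $g_{i'}\ne0$.

Let $\pi:[n]\to[n-1]$ be a surjection identifying $i$ and $i'$. Each $\pi_*g$ lies in $\mathrm{Sym}(n-1)U$, so $\pi_*x\in\widehat C_{n-1}$. Conclude by induction on $n$. ∎

**The lift.** Let $b_1,\dots,b_K$ be the distinct nonzero columns occurring in $A$, and let $B=(b_1|\cdots|b_K)$. From now on, $U$ is obtained from $A$ by replacing each column $b_k$ with the unit vector $e_k$, and each zero column with zero. Then
$$C_n=B\widehat C_n,\qquad C=B\widehat C.$$
We also fix $r=Ks^2$.

## 3. Proof of Theorem A

We need one standard estimate.

**Lemma 4.** *Let $W$ be an integer $d\times m$ matrix whose columns have norm at most $H$, where $H\ge1$. Every $w\in\mathbb R^m_{\ge0}$ can be written as a finite sum $w=w^0+\sum_{l\ge1}w^l$ with*
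$$w^0\ge0,\qquad\|w^0\|_\infty\le(\|Ww\|+m)H^d,$$
*and with $w^l\in\mathbb Z^m_{\ge0}\cap\ker W$ and $\|w^l\|_\infty\le H^d$ for $l\ge1$.*

*Proof.* The pointed polyhedron $\{w'\ge0:Ww'=Ww\}$ is the sum of the convex hull of its vertices and the cone $\{\gamma\ge0:W\gamma=0\}$. By Cramer's rule and Hadamard's inequality, its vertices have entries at most $\|Ww\|H^{d-1}$. Likewise, the extreme rays of the cone are spanned by integer vectors with entries at most $H^d$.

By Carathéodory's theorem, $w=v+\sum_i\alpha_i\gamma_i$. Here $v$ is a convex combination of vertices, $\alpha_i\ge0$, and at most $m$ of these integer vectors $\gamma_i$ occur. Take $\lfloor\alpha_i\rfloor$ copies of each $\gamma_i$ as the $w^l$, and put $w^0=v+\sum_i(\alpha_i-\lfloor\alpha_i\rfloor)\gamma_i$. ∎

Put
$$d=Kr=K^2s^2,\qquad H=(3cs\Delta)^{2c}\ge9.$$
Let $u\in M_n$, and choose $x\in\widehat C_n$ with $Bx=u$. The matrix $x$ need not be integral. By Lemma 3 and Carathéodory's theorem, there are $\chi:[n]\to[r]$ and $\Gamma\subseteq\mathrm{Sym}(r)U$ with $|\Gamma|\le d$ such that
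$$z:=\chi_*x=\sum_{g\in\Gamma}\lambda_gg,\qquad\lambda_g\ge0.$$

We will use the following criterion.

> $(*)$ Suppose $x'\in\mathbb R_{\ge0}^{K\times n}$, the matrix $Bx'$ is integral, and $\chi_*x'=\sum_{g\in\Gamma}\lambda'_gg$ with $0\le\lambda'_g\le L$. Then $Bx'\in M_n$ and $\|Bx'\|\le cs\Delta\,dL$.

Indeed, $x'\in\widehat C_n$ by Lemma 2, and $\|Bx'\|\le c\Delta\|x'\|=c\Delta\|\chi_*x'\|\le c\Delta\cdot dLs$.

**Step 1: few dependent columns.** Replace $x$ by a nonnegative solution of $Bx=u$, $\chi_*x=z$ with the fewest nonzero entries. Call $p\in\mathbb R^K$ *independent* if the vectors $b_k$ with $p_k\ne0$ are linearly independent, and *dependent* otherwise. We claim that $x$ has at most $d$ dependent columns.

Each dependent column $x_i$ gives a nonzero matrix $v^i$ with $Bv^i=0$, supported on the nonzero entries of that column. These matrices are linearly independent. If there were more than $d$ of them, some nonzero linear combination $v$ would satisfy $\chi_*v=0$, because $\mathbb R^{K\times r}$ has dimension $d$. For a suitable real $t$, the matrix $x+tv$ would then be a nonnegative solution with fewer nonzero entries. This proves the claim.

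**Step 2: finitely many kinds of pieces.** Let $T$ be the set of nonzero independent $p\in[0,1]^K$ with $Bp\in\mathbb Z^c$. It contains all unit vectors. Each $p\in T$ has $\|p\|\le c$, and is determined by its support together with $Bp\in[-c\Delta,c\Delta]^c$. Hence
$$|T|\le2^K(2c\Delta+1)^c\le2^KH.$$
By Cramer's rule, there is a positive integer $q_p\le(c\Delta)^c$ such that $q_pp$ is integral. In particular, $\|q_pp\|\le H$.

Write $p^{(i)}$ for the matrix with $i$-th column $p$ and all other columns zero. For $p\in T$ and $i\in[n]$, call $p^{(i)}$ a *piece of type $(p,\chi(i))$*.

Each column $x_i$ is the sum of its integer part and its fractional part $\{x_i\}$. The integer part is a sum of unit vectors. The vector $B\{x_i\}$ is integral, so $\{x_i\}\in T\cup\{0\}$ whenever $x_i$ is independent. Therefore
$$x=\tilde x+(\text{a finite sum of pieces}),$$
where $\tilde x\ge0$ consists of the fractional parts of the dependent columns. By Step 1, $\|\tilde x\|\le dK\le d^2$.

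**Step 3: regrouping the pieces.** Let the number of pieces of type $(p,j)$ in this sum be $q_p\mu_{p,j}$, with $\mu_{p,j}\in\mathbb Q_{\ge0}$. Applying $\chi_*$ gives
$$\sum_{g\in\Gamma}\lambda_gg-\sum_{p\in T,\ j\in[r]}\mu_{p,j}\,(q_pp)^{(j)}=\chi_*\tilde x.$$
This reads $Ww=\chi_*\tilde x$ with $w=(\lambda,\mu)\ge0$. The integer matrix $W$ has $d$ rows and $m\le d+r2^KH$ columns, each of norm at most $H$.

Lemma 4 gives $w=\sum_{l\ge0}w^l$. Write $w^l=(\lambda^l,\mu^l)$. All entries of all $w^l$ are at most
$$L=(d^2+m)H^d\le3d\,2^dH^{d+1}.$$

For each $l\ge1$ and each type $(p,j)$, select $q_p\mu^l_{p,j}$ of the pieces of that type. These numbers are integers whose sum over $l\ge1$ is at most $q_p\mu_{p,j}$, so the selections can be made disjoint. Let $x^l$ be the sum of the pieces selected for $l$. Then $x^l\ge0$ and $Bx^l$ is integral. The equation $Ww^l=0$ says that $\chi_*x^l=\sum_g\lambda^l_gg$.

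The remainder $x^0=x-\sum_{l\ge1}x^l$ is nonnegative. Moreover, $Bx^0=u-\sum_{l\ge1}Bx^l$ is integral and $\chi_*x^0=\sum_g\lambda^0_gg$.

By $(*)$, the equation $u=\sum_{l\ge0}Bx^l$ expresses $u$ as a sum of elements of $M_n$ of norm at most
$$3cs\Delta\cdot d^22^d\cdot H^{d+1}\le H\cdot H^d\cdot H^{d+1}\le H^{4d}=(3cs\Delta)^{8cs^2K^2}.$$
Here we used $d^22^d\le8^d\le H^d$. This proves Theorem A. ∎

## 4. Proof of Theorem B

A nonzero element of a monoid is *irreducible* if it is not a sum of two nonzero elements. Such an element belongs to every generating set. We use the familiar odd-cycle obstruction from matching theory.

**Lemma 5.** *Let $m\ge3$ be odd. Let $g_t$, for $t\in\mathbb Z/m$, be linearly independent integer vectors such that $\sum_t\mu_tg_t$ is integral only when all $\mu_t$ are integers. Then $u=\sum_tg_t$ is an irreducible element of the monoid of integer points of $\operatorname{cone}\{g_t+g_{t+1}:t\in\mathbb Z/m\}$.*

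*Proof.* We have $u=\frac12\sum_t(g_t+g_{t+1})$, so $u$ lies in the cone. A decomposition into two nonzero integer points must have the form
$$u=\sum_{t\in S}g_t+\sum_{t\notin S}g_t,\qquad\emptyset\ne S\ne\mathbb Z/m.$$
A conic representation of the first summand uses only edges $\{t,t+1\}\subseteq S$. These form a bipartite graph on $S$. Each edge contributes equally to the two sides, so the sides have equal size and $|S|$ is even. The same holds for the complement of $S$, which is impossible since $m$ is odd. ∎

**All arities at most 1.** In this case $\mathbb R^{(I)}=\mathbb R^{c_0}\oplus V^{c_1}$, with trivial action on the first summand. Let $\rho:V^{c_0+c_1}\to\mathbb R^{(I)}$ replace each of the first $c_0$ rows by its sum. This map is equivariant and sends the integer points onto the integer points. Its kernel is spanned by the orbits of the $c_0$ matrices having $(1,-1,0,\dots)$ in one of these rows and zeros elsewhere.

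If $C'\subseteq\mathbb R^{(I)}$ is an e.f.g. cone, it follows that $\rho^{-1}(C')$ is e.f.g. By Theorem A its integer points form an e.f.g. monoid. The image of this monoid is $C'\cap\mathbb Z^{(I)}$, which is therefore e.f.g.

**An orbit $O$ of arity $k\ge2$.** For a $k$-set $S\subset\mathbb N$, let $e_S$ be the sum of the basis vectors indexed by the elements of $O$ with underlying set $S$. The $e_S$ are $0/1$ vectors with disjoint supports. The cone
$$C'=\operatorname{cone}\{e_S+e_{S'}:|S\cap S'|=k-1\}$$
is generated by one orbit.

Let $m\ge3$ be odd, and fix a $(k-2)$-set $F$ disjoint from $[m]$. Put $S_t=\{t,t+1\}\cup F$ for $t\in[m]$, reading $m+1$ as $1$. Let $u=\sum_te_{S_t}$. The generators of $C'$ are nonnegative, so a decomposition of $u$ involves only generators supported within the support of $u$. These are exactly the vectors $e_{S_t}+e_{S_{t+1}}$.

By Lemma 5, $u$ is irreducible in $C'\cap\mathbb Z^{(I)}$. Since $\|u\|\ge m$ and $m$ is arbitrarily large, this monoid is not e.f.g. ∎

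The framework of [KLR] also covers the monoid $\mathrm{Inc}$ of strictly increasing maps $\mathbb N\to\mathbb N$. There, Gordan's lemma fails already for one row.

**Proposition 6.** *The integer points of the cone $C'=\operatorname{cone}\{2e_i-3e_j:i<j\}$, which is generated by one $\mathrm{Inc}$-orbit, are not generated by elements of bounded norm.*

*Proof.* The forms $u_1$ and $\phi(u)=\sum_iu_i(2/3)^{i-1}$ are nonnegative on $C'$. For $k\ge2$, the cone contains $e_1-\frac32e_{k+1}$ and, by telescoping, $e_1-(3/2)^ke_{k+1}$. By convexity it contains
$$u^k=e_1-\lfloor(3/2)^k\rfloor e_{k+1},\qquad\text{and}\qquad\phi(u^k)<(2/3)^k.$$
Suppose elements of norm at most $N$ generate. Then each $u^k$ has an integer summand $h^k$ with $h^k_1=1$, $\|h^k\|\le N$ and $0\le\phi(h^k)<(2/3)^k$. A subsequence converges coordinatewise to an integer vector $h$ with $h_1=1$ and $\|h\|\le N$. By dominated convergence, $\phi(h)=0$. But $2/3$ is not a root of an integer polynomial with constant term $1$. ∎

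## 5. Proof of Theorem C

### 5.1. One row: upper bound

For $u\in\mathbb R^n$ put $f_u(\theta)=\sum_i\max(u_i-\theta,0)$. We use the theorems of Hardy–Littlewood–Pólya and Rado on majorization [MOA, Chapter 4]. For $u,v\in\mathbb R^n$ with equal coordinate sums, the following are equivalent:

- $u\in\operatorname{conv}(\mathrm{Sym}(n)v)$;
- for each $k$, the sum of the $k$ largest entries of $u$ is at most that of $v$;
- $f_u\le f_v$ on $\mathbb R$.

We show by induction on $n\ge s$ that $M_n$ is generated by elements of norm at most $(4s-2)D$. Let $u\in M_n$. By Carathéodory's theorem, $u=\sum_{l=1}^n\lambda_lg_l$ with $\lambda_l\ge0$ and $g_l\in\mathrm{Sym}(n)A$.

If $n\le4s-2$, then $u$ is a sum of copies of the $g_l$ and of $\sum_l\{\lambda_l\}g_l\in M_n$. The latter has norm at most $nD$, as required.

Let $n\ge4s-1$. Replacing $A,u$ by $-A,-u$ if necessary, we may assume that $u$ has at least $2s$ nonnegative entries. Permute coordinates so that $u_{n-1}$ and $u_n$ are the two smallest of these. Put $\sigma=u_{n-1}+u_n$ and $u'=(u_1,\dots,u_{n-2},\sigma)$.

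*Claim: $u'\in M_{n-1}$.* Let $g_l^\downarrow$ be the nonincreasing rearrangement of $g_l$, and put $v=\sum_l\lambda_lg_l^\downarrow$. The sum of the $k$ largest entries is a sublinear function, so $f_u\le f_v$. Since $n\ge2s+1$, each $g_l^\downarrow$ has $(s+1)$-st entry zero. Thus $v$ has at most $s$ positive entries, and deleting its zero entry $v_{s+1}$ gives a vector $v'\in C_{n-1}$.

Put $\tilde u=(u',0)$. If $\theta\le0$ or $\theta\ge\sigma$, then $f_{\tilde u}(\theta)=f_u(\theta)\le f_v(\theta)$. Now let $0<\theta<\sigma$. One entry of $\tilde u$ exceeds $\theta$, and at least $2s-2$ others are at least $\sigma/2>\theta/2$. Hence
$$f_{\tilde u}(\theta)=f_u(0)-\sum_{\tilde u_i\ge0}\min(\tilde u_i,\theta)\le f_v(0)-s\theta\le f_v(\theta).$$
So $f_{\tilde u}\le f_v$. Removing a zero entry from both vectors gives $f_{u'}\le f_{v'}$. Therefore $u'\in\operatorname{conv}(\mathrm{Sym}(n-1)v')\subseteq C_{n-1}$, which proves the claim.

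By induction, $u'=\sum_lh^l$ with $h^l\in M_{n-1}$ and $\|h^l\|\le(4s-2)D$. The last entries $\eta_l$ of the $h^l$ sum to $\sigma\ge u_n\ge0$. We can therefore choose integers $0\le\kappa_l\le\max(\eta_l,0)$ with $\sum_l\kappa_l=u_n$. The vector
$$(h^l_1,\dots,h^l_{n-2},\eta_l-\kappa_l,\kappa_l)$$
is a convex combination of $(h^l,0)$ and its image under the transposition of the last two coordinates. So it lies in $M_n$, and its norm equals $\|h^l\|$. These vectors sum to $u$, completing the induction.

### 5.2. One row: lower bound

Let $m$ be the odd number in $\{s-3,s-2\}$, so $m\ge3$. For $t\in[m]$ put
$$g_t=\Big(\tbinom{t+2}2+N_t,\ 1+N_t,\ \underbrace{1,\dots,1}_{t},\ 0,\dots,0\Big)\in\mathbb Z^s,$$
where $N_t$ is the largest integer for which the coordinate sum is at most $D/2$. Since $D\ge s^2+s$, we have $N_t\ge0$. Also $(D-3)/2\le\|g_t\|\le D/2$. Coordinates $3,\dots,m+2$ of the $g_t$ form a unitriangular matrix, so Lemma 5 applies.

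Let $A=\{g_t+g_{t+1}:t\in\mathbb Z/m\}$ and $y=(-1,1,2,3,\dots)$. Each $a\in A$ is nonnegative and nonincreasing, and $\langle y,a\rangle=0$. Since $y$ is strictly increasing, the rearrangement inequality gives $\langle y,a'\rangle>0$ for every $a'\ne a$ in the orbit of $a$.

Hence all summands in $M$ of $u=\sum_tg_t$ lie in $\operatorname{cone}(A)$. By Lemma 5, $u$ is irreducible in $M$, and $\|u\|\ge(s-3)(D-3)/2$. This proves (a).

### 5.3. Two or more rows

**Proposition 7.** *Let $c\ge2$, $\ell\ge1$ and $m=\ell^{c-1}$. There is a set $A\subset\mathbb Z_{\ge0}^{c\times3}$, with entries at most $48c\ell^2$, such that every generating set of $M$ contains a matrix with at least $2^m$ nonzero columns.*

*Proof.* We construct a face of $C$ on which the number of columns doubles from each of $m$ groups to the next.

*Generators.* Enumerate the grid $\{3,6,\dots,3\ell\}^{c-1}$ as $z_1,\dots,z_m$. Let $e$ be the first unit vector of $\mathbb Z^{c-1}$, and let $|\cdot|$ be the Euclidean norm. Define vectors in $\mathbb Z\times\mathbb Z^{c-1}$ by
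$$o=(1,0),\qquad p_t=(1,z_t-e),\qquad q_t=(1,z_t+e),\qquad w_t=(1,z_t)\qquad(t\in[m]),$$
and set $q_0=p_{m+1}=0$. Put $f(1,z)=1-|z|^2$ and $f(0)=0$. For $0\le t\le m$ let
$$\beta_t=-f(q_t)-2f(p_{t+1}),\qquad a^t=(\,q_t\mid2p_{t+1}\mid\beta_to\,).$$
Then $0<\beta_t\le3(c-1)(3\ell+1)^2\le48c\ell^2$. Take $A=\{a^0,\dots,a^m\}$.

*The face.* As in the paraboloid construction of Delaunay subdivisions, define linear forms on $\mathbb R^c$ by
$$y_0(1,z)=1,\qquad y_t(1,z)=|z_t|^2-2\langle z,z_t\rangle\quad(t\in[m]).$$
At $(1,z)$ we have $y_0-f=|z|^2$ and $y_t-f=|z-z_t|^2-1$. On the set $\{o,p_1,q_1,\dots,p_m,q_m\}$, all these forms are therefore at least $f$. Equality holds for $y_0$ exactly at $o$, and for $y_t$ exactly at $p_t$ and $q_t$.

Partition a suitable $[n]$ into $I_0=\{1\}$ and sets $I_1,\dots,I_m$ with $|I_t|=2^{t+1}$. Put
$$\phi(v)=\sum_{t=0}^m\sum_{i\in I_t}y_t(v_i).$$
For $g\in\mathrm{Sym}(n)a^t$ we get $\phi(g)\ge f(q_t)+2f(p_{t+1})+\beta_t=0$. Equality holds exactly when $g$ places $q_t$ in $I_t$, $2p_{t+1}$ in $I_{t+1}$ and $\beta_to$ in $I_0$, with zero columns disregarded. Call such a copy of $a^t$ *tight*.

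Let $\bar a^t$ be the average of the tight copies of $a^t$, and put $u=\sum_{t=0}^m2^t\bar a^t$. Then $u_1=(\sum_t2^t\beta_t)\,o$. For $t\ge1$ and $i\in I_t$,
$$u_i=\frac{2^tq_t+2^{t-1}\cdot2p_t}{2^{t+1}}=w_t.$$
So $u\in M$ and $\phi(u)=0$.

*Summands of $u$.* Suppose $u=h+h'$ with $h,h'\in M$ and $h\ne0$. By nonnegativity, conic representations of $h$ and $h'$ use only generators supported on the first $n$ columns. Since $\phi(u)=0$, these generators are all tight.

For $t\ge1$ and $i\in I_t$, both $h_i$ and $h'_i$ thus lie in $\operatorname{cone}(p_t,q_t)$. Their first coordinates are nonnegative integers summing to $1$, so one of the two vectors is zero. Hence $h_i\in\{0,w_t\}$.

Let $n_t$ be the number of $i\in I_t$ with $h_i=w_t$. Let $\lambda_t$ be the total coefficient of the copies of $a^t$ in the representation of $h$. Summing the columns in $I_t$ gives
$$n_tw_t=\lambda_tq_t+2\lambda_{t-1}p_t.$$
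Since $p_t$ and $q_t$ are linearly independent, $n_t/2=\lambda_t=2\lambda_{t-1}$ for all $t\in[m]$. As $h\ne0$, every $\lambda_t$ is positive. Therefore $h_1\ne0$ and $n_t=2^{t-1}n_1\ge2^{t-1}$.

So every nonzero summand of $u$ has at least $1+\sum_{t=1}^m2^{t-1}=2^m$ nonzero columns. Every generating set of $M$ contains such a summand. ∎

To prove (b), take $\ell=\lfloor\sqrt{\Delta/(48c)}\rfloor$. Then $\ell\ge\sqrt{\Delta/(192c)}\ge\Delta^{1/4}$, so $m\ge\Delta^{(c-1)/4}\ge\Delta^{c/8}$. This gives the lower bound.

For the upper bound, the hypotheses of (b) imply $K\le(3\Delta)^c\le\Delta^{1.1c}$, $8c\le\sqrt\Delta$ and $\log_2(3cs\Delta)\le\sqrt\Delta$. By Theorem A,
$$\log_2G(c,s,\Delta)\le\sqrt\Delta\cdot\Delta^2\cdot\Delta^{2.2c}\cdot\sqrt\Delta\le\Delta^{4c}.$$
This completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

We may assume that the first cone is nonzero, so it is the cone $C$ above. Let the second cone or monoid be generated by the orbits of $A'=\{a^1,\dots,a^m\}$. Enlarging $s$, assume $A'\subset\mathbb Z^{c\times s}$.

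Put $B'=(a^1|\cdots|a^m)$. Cut the identity matrix of size $ms$ into $m$ blocks of $s$ consecutive columns, and let $U'$ be the set of these blocks. Then $B'U'=A'$. Lemmas 2 and 3 apply to the cones $\widehat C'_n$ and $\widehat C'$ defined by $U'$, with $r'=ms^3$ in place of $r$.

The integer points of $\widehat C'$ are exactly the sums of elements of $\mathrm{Sym}\,U'$. Indeed, in such a point each block of $s$ rows has all row sums equal to some integer $\lambda$, and all column sums at most $\lambda$. By König's edge-colouring theorem, the corresponding bipartite multigraph decomposes into $\lambda$ matchings, each covering the $s$ rows.

Let $F=\{x'\in\widehat C':B'x'\in C\}$. The two intersections in the theorem are the images under $B'$ of $F$ and of its monoid of integer points. By Theorem A, it suffices to prove that $F$ is an e.f.g. cone.

Choose nonnegative integer matrices $P,P'$, each with $\ell$ columns, such that the columns of the stacked matrix $\binom P{P'}$ generate the rational cone
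$$\{(p,p')\ge0:Bp=B'p'\}.$$
Arguing column by column, we get $F=P'X$, where
$$X=\{\xi\in V^\ell:\ \xi\ge0,\ P\xi\in\widehat C,\ P'\xi\in\widehat C'\}.$$
It remains to show that the invariant cone $X$ is generated by integer matrices of bounded norm.

Put $R=rr'$. The rational polyhedral cone
$$X_R=\{\xi\in\mathbb R_{\ge0}^{\ell\times R}:P\xi\in\widehat C_R,\ P'\xi\in\widehat C'_R\}$$
has a finite set $\Gamma$ of integer generators.

Let $\xi\in X$ and take $n$ large. Lemma 3, applied to $P\xi$ and $P'\xi$, gives maps $\chi:[n]\to[r]$ and $\chi':[n]\to[r']$. Both factor through
$$\psi=(\chi,\chi'):[n]\to[r]\times[r']\cong[R].$$
By Lemma 2, $\psi_*\xi\in X_R$. By Lemma 1, $\xi$ is a nonnegative combination of nonnegative integer matrices $h$ with $\psi_*h\in\Gamma$. Lemma 2, applied to $Ph$ and $P'h$, shows that $h\in X$. Finally, $\|h\|\le\max_{g\in\Gamma}\|g\|$. So $X$ is e.f.g.

The statement on normalization follows, since $\mathbb ZM'$ is an e.f.g. monoid whenever $M'$ is. ∎

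## 7. Proof of Theorem E

**(a)** After a permutation, the given element $u$ lies in $\mathbb R^{c\times n}$. Write $u=Bx$ with $x\in\widehat C_{n'}$ and $n'\ge n$. Take $\chi:[n']\to[r]$ from Lemma 3. Define $\psi:[n']\to[n+r]$ by $\psi(i)=i$ for $i\le n$ and $\psi(i)=n+\chi(i)$ for $i>n$.

Since $\chi$ factors through $\psi$, Lemma 2 gives $\psi_*x\in\widehat C_{n+r}$. Hence
$$u=\psi_*u=B\psi_*x\in C_{n+r}.$$
Now apply Carathéodory's theorem in $\mathbb R^{c\times(n+r)}$.

**(b)** Let $\bar y\in C_n^*$. For each $k\in[K]$, choose a set $J_k$ of $s$ positions $i$ at which $\langle\bar y_i,b_k\rangle$ is smallest. Let $\bar\tau_k$ be the largest of these $s$ values, and put $J=\bigcup_kJ_k$.

Fix a closed orthant of $\mathbb R^{c\times n}\times\mathbb R^K$ containing $(\bar y,\bar\tau)$. Let $Q$ be the pointed cone of all $(y,\tau)$ in this orthant satisfying:

1. $\langle y,g\rangle\ge0$ for all $g\in\mathrm{Sym}(n)A$ whose nonzero columns have positions in $J$;
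2. $\langle y_i,b_k\rangle\le\tau_k$ for $k\in[K]$ and $i\in J_k$;
3. $\langle y_i,b_k\rangle\ge\tau_k$ for $k\in[K]$ and $i\notin J$.

Then $(\bar y,\bar\tau)\in Q$. Moreover, $y\in C_n^*$ for every $(y,\tau)\in Q$. To see this, suppose $g\in\mathrm{Sym}(n)A$ has a column $b_k$ outside $J$. Some position of $J_k$ then carries a zero column of $g$. By conditions 2 and 3, moving $b_k$ there does not increase $\langle y,g\rangle$. After at most $s$ such moves, condition 1 applies.

It therefore suffices to show that every extreme ray of $Q$ has an integer generator whose entries are bounded in terms of $A$ alone.

Let $(y,\tau)$ span an extreme ray. For $i\notin J$, the constraints involving $y_i$ say that $y_i$ lies in a polyhedron $P_i\subseteq\mathbb R^c$. Its defining hyperplanes are the $c$ coordinate hyperplanes and the $K$ hyperplanes $\langle\,\cdot\,,b_k\rangle=\tau_k$. These hyperplanes do not depend on $i$.

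If some such $y_i$ is not a vertex of $P_i$, it can be perturbed in two opposite directions within $Q$, keeping everything else fixed. Extremality then forces all other columns of $y$ to vanish. Otherwise, the columns outside $J$ take at most $\binom{K+c}c$ values. In both cases $y$ has at most $Ks+\binom{K+c}c$ distinct columns.

Intersect $Q$ with the subspace in which two columns are equal whenever they are equal in $y$. The result is a pointed cone in at most
$$E=K+c\Big(Ks+\tbinom{K+c}c\Big)$$
variables, defined by integer inequalities with coefficients of absolute value at most $s\Delta$. The vector $(y,\tau)$ still spans an extreme ray of it. By Cramer's rule, this ray has an integer generator with entries of absolute value at most $E!\,(s\Delta)^E$. Let $Y$ consist of all vectors in $\mathbb Z^c$ whose entries satisfy this bound. Then $F_n$ generates $C_n^*$.

Finally, a matrix lies in $C_n^*$ if and only if every choice of $s$ of its columns lies in $C_s^*$. Repeating a column that already occurs at least $s$ times does not affect this condition. If $n>s|Y|$, every matrix with $n$ columns from $Y$ has a column occurring at least $s+1$ times. This gives the stated description of $F_n$. ∎
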